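\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,enumerate,thmtools}
\usepackage{hyperref}

\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\declaretheorem[name=Remark,sibling=theorem,qed={$\diamond$}]{remark}

\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
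\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Zhat}{\widehat{\ZZ}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Af}{\AA_{\mathrm{f}}}
\newcommand{\Pif}{\Pi_{\mathrm{f}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Eis}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

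\title{A direct construction of $p$-adic $L$-functions for $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Loeffler, Pilloni, Skinner and Zerbes on the existence of $p$-adic $L$-functions for $\GSp_4$ and $\GSp_4\times\GL_2$. Higher Hida theory, and every other use of $p$-adic modular forms, is replaced by one inequality for classical period integrals. The inequality follows from Grothendieck duality and a computation with lattices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The degree 4 and degree 8 $L$-functions of a generic cusp form on $\GSp_4$ are computed by Novodvorsky's integral over the subgroup $H=\GL_2\times_{\GL_1}\GL_2$. At suitable critical points this integral is a cup product \cite{HK92,Har04}: a class in coherent $H^2$ of a Siegel threefold is restricted to a Humbert surface, and paired with a product of two elliptic modular forms. To obtain a $p$-adic $L$-function, one must show that congruences between elliptic modular forms of unbounded level at $p$ survive this pairing.

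Loeffler, Pilloni, Skinner and Zerbes \cite{LPSZ} did so by moving the pairing to a space of $p$-adic cohomology classes. Their proof needs a control theorem in higher Hida theory, a classicity theorem for overconvergent cohomology, a pushforward between Igusa towers, and a partial unit-root splitting. We show that for a fixed automorphic representation all four can be omitted.

\subsection{Results}\label{sect:results}

Fix a prime $p$ and an embedding of $\Qbar\subset\CC$ into $\CC_p$. Let $\Pi$ be a unitary cuspidal automorphic representation of $\GSp_4(\AA)$ which is globally generic, non-CAP, and cohomological of weight $(r_1,r_2)$, where $r_1\ge r_2\ge0$. Thus $\Pi_\infty$ is a generic discrete series, and the central character has finite order. Put $d=r_1-r_2$, and let $E$ be the number field of Hecke eigenvalues, over which $\Pif\otimes|\cdot|^{-(r_1+r_2)/2}$ is defined. Suppose that $\Pi_p$ is unramified, and write
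\[ L(\Pi_p,s-\tfrac{r_1+r_2+3}{2})=\prod_{i=1}^4(1-\alpha_ip^{-s})^{-1},\qquad \alpha_1\alpha_4=\alpha_2\alpha_3. \]
We assume that $\Pi$ is \emph{Klingen-ordinary}, which means that the numbering can be chosen with $v_p(\alpha_1\alpha_2)=r_2+1$.

The letters $\chi$ and $\rho$ denote Dirichlet characters of $p$-power conductor, $G(\chi)$ is the Gauss sum, and $\Lambda$ denotes a completed $L$-function. Set
\[ R(x,\chi)=\begin{cases}
(1-\frac{x}{\alpha_1})(1-\frac{x}{\alpha_2})(1-\frac{\alpha_3}{px})(1-\frac{\alpha_4}{px})&\text{if $\chi=1$},\\[1ex]
G(\chi)^2\big(\frac{x^2}{\alpha_1\alpha_2}\big)^n&\text{if $\chi$ has conductor $p^n>1$}.
\end{cases} \]

\begin{ltheorem}\label{thm:A}
If $d=0$, assume that $\Lambda(\Pi\otimes\rho^{-1},\frac12)\ne0$ for some even $\rho$ and for some odd $\rho$. Then there are constants $\Omega_\Pi^\pm\in\CC^\times$ and a $p$-adic measure $\mu_\Pi$ on $\Zp^\times$ such that, for all $\chi$ and all integers $0\le a\le d$,
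\[ \int_{\Zp^\times}x^a\chi(x)\,\dd\mu_\Pi=(-1)^aR_p(\Pi,a,\chi)\,\frac{\Lambda(\Pi\otimes\chi^{-1},\frac{1-d}{2}+a)}{\Omega_\Pi^\pm},\qquad \pm=(-1)^a\chi(-1). \]
Here $R_p(\Pi,a,\chi)=R(p^{a+r_2+1},\chi)$, which is non-zero. The constants are determined modulo $E^\times$ by the further property that $\chi\mapsto G(\chi)^2\Lambda(\Pi\otimes\chi^{-1},\frac{1-d}{2})/\Omega_\Pi^{\chi(-1)}$ commutes with $\Aut(\CC/E)$.
\end{ltheorem}

\begin{ltheorem}\label{thm:B}
Let $\sigma$ be the unitary cuspidal representation of $\GL_2(\AA)$ attached to a newform of weight $\ell$, with $1\le\ell\le d+1$, whose level is prime to $p$ and to the primes where $\Pi$ ramifies. Let $\beta_1,\beta_2$ be the roots of its Hecke polynomial at $p$, and put $d'=d+1-\ell$. Then there is a $p$-adic measure $\mu_{\Pi\times\sigma}$ on $\Zp^\times$ such that, for all $\chi$ and all integers $0\le a\le d'$,
\[ \int_{\Zp^\times}x^a\chi(x)\,\dd\mu_{\Pi\times\sigma}=R_p(\Pi\otimes\sigma,a,\chi)\,\frac{\Lambda(\Pi\otimes\sigma\otimes\chi^{-1},\frac{1-d'}{2}+a)}{\Omega_\Pi^W}. \]
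Here $R_p(\Pi\otimes\sigma,a,\chi)=\prod_{j}R(p^{a+r_2+\ell}/\beta_j,\chi)$, which is non-zero, and $\Omega_\Pi^W\in\CC^\times$ is the Whittaker period of \S\ref{sect:periods}, which is determined by $\Pi$ modulo $E^\times$. Under the hypothesis of Theorem~\ref{thm:A} we may take $\Omega_\Pi^W=\Omega_\Pi^+\Omega_\Pi^-$.
\end{ltheorem}

In both theorems the right-hand sides are algebraic, and the measures are bounded, with values in a finite extension of $\Qp$. These are Theorems A and B of \cite{LPSZ}, without the assumptions $r_2\ge1$ and $p>2$ made there.

\subsection{Outline of the construction}

We keep the Siegel threefold at a fixed level prime to $p$, and translate the Humbert surface by a sequence of elements $g_m\in\Sp_4(\Qp)$. Each resulting period is the Serre trace of a fixed cohomology class multiplied by a modular form $F$ on $H$. By duality over $\Zp$, this trace is bounded by the size of $F$ at the generic points of the special fibre of the surface. These points are all ordinary, and the size of $F$ at each of them can be read from a Fourier expansion. A lattice computation shows that, as $m\to\infty$, only the expansions at cusps which are upper triangular at $p$ matter, and only their holomorphic parts. This is Theorem~\ref{thm:bound}.

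These expansions are explicit for Eisenstein series (\S\ref{sect:eis}), and they visibly satisfy the Kummer congruences. In \S\ref{sect:zeta} we identify the periods with $L$-values. Since our vector at $p$ is a translate of the spherical vector, the integral at $p$ follows quickly from the Casselman--Shalika formula.

Finally, we construct the measures in \S\ref{sect:final} using an arbitrary isomorphism $\CC\cong\CC_p$. We prove algebraicity only for $a=0$, where all the modular forms are holomorphic. Varying the isomorphism then gives it for every $a$, so no rationality theory for nearly holomorphic cohomology classes is needed.

\subsection{Relation to other work}

The closest earlier work is \cite{LPSZ}. We use none of its results, but we take several ideas from it: the open $H$-orbit that underlies $g_m$; the Eisenstein test data; the use of a non-semisimple coefficient sheaf and a comparison of $K$-types in Proposition~\ref{prop:class}; the reduction of Proposition~\ref{prop:tame}(ii) to Bessel models; and the use of the $\GL_2\times\GL_2$ functional equation at $p$. Checking integrality in a dualising sheaf on the ordinary locus is a device used for Hecke operators in \cite{FP23} and \cite[\S3]{LPSZ}. Descending to a fixed level, where finite-dimensionality controls denominators, is familiar from the Rankin method of Hida and Panchishkin \cite{Hid85,Pan91}. The Galois equivariance in \S\ref{sect:periods} follows the method of \cite{HK92,Che21}. Our main contribution is Theorem~\ref{thm:bound}.

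When the lift of $\Pi$ to $\GL_4$ is cuspidal, a measure as in Theorem~\ref{thm:A} can also be obtained from Shalika models and Betti cohomology \cite{DJR20}. Graham and Rockwood \cite{GR24} extend the construction of \cite{LPSZ} to Coleman families, using higher Coleman theory; their growth estimate does not give boundedness in the ordinary case. The $p$-adic $L$-functions of \cite{Liu23,LR23} concern a different range of weights $\ell$. Our method says nothing about varying $\Pi$ in families, or about explicit reciprocity laws.

\section{Preliminaries: groups and modular forms}

\subsection{Groups and characters}

Let $V$ be the symplectic space with basis $e_1,e_2,f_2,f_1$, where $\langle e_j,f_j\rangle=1$. Let $G=\GSp(V)$, with multiplier $\nu$. The subgroup $H$ consists of the pairs $h=(h_1,h_2)$ with equal determinants, where $h_j=\stbt{a_j}{b_j}{c_j}{d_j}$ acts on the span of $e_j,f_j$. We write $\det h=\det h_j$ and $n(b)=\stbt1b01$, and let $N_H$ be the group of pairs $(n(b_1),n(b_2))$.

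Let $M$ be the span of $e_1,e_2$ and $M'$ that of $f_1,f_2$, with stabilisers $P$ and $P'$ in $\Sp_4$. For a symmetric matrix $\tau$, let $n(\tau)\in P$ fix $M$ and send $f_i$ to $f_i+\sum_j\tau_{ij}e_j$.

Let $\psi$ be the character of $\AA/\QQ$ with $\psi_\infty(x)=e^{-2\pi ix}$. Whittaker functions on $G$ transform by $\psi(n_{12}+n_{23})$, and those on $\GL_2$ by $\psi^{-1}$. We write $\widehat\chi$ for the Hecke character attached to $\chi$; it is trivial on $p\in\Qp^\times$ and equals $\chi^{-1}$ on $\Zp^\times$. Haar measures at finite places give volume 1 to the integral points.

Until the last step of the proof we fix an isomorphism $\CC\cong\CC_p$ extending the given embedding of $\Qbar$. Every complex number then has a $p$-adic absolute value.

\subsection{Modular forms}\label{sect:forms}

Let $K\subset G(\Zhat)$ be the principal congruence subgroup of some level $N\ge3$ prime to $p$. For $\gamma\in G(\RR)_+$ and $\tau$ in the Siegel half-space $\mathcal H_2$, put
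\[ J(\gamma,\tau)=\nu(\gamma)^{-1/2}\,n(\gamma\tau)^{-1}\gamma\,n(\tau)\in P'(\CC). \]
If $U$ is an algebraic representation of $P'$, a \emph{modular form of type $U$} is a holomorphic function $f:\mathcal H_2\times G(\Af)/K\to U_\CC$ with $f(\gamma\tau,\gamma g)=J(\gamma,\tau)f(\tau,g)$ for $\gamma\in G(\QQ)_+$. Its \emph{expansion at $g$} is the Fourier series of $f(-,g)$. We make the same definitions for $H$, taking $\tau=\diag(\tau_1,\tau_2)$ and requiring holomorphy at the cusps, and we write $\bq_j=e^{2\pi i\tau_j}$.

Let $X$ be the minimal compactification of the Siegel threefold of level $K$. The \emph{cuspidal sheaf of type $U$} on $X$ is the direct image, from a toroidal compactification, of the subcanonical extension of the bundle attached to $U$. We use the following standard facts.
\begin{enumerate}[(F1)]
\item $X$ has a flat projective model $\cX$ over $\ZZ_{(p)}$, on which the line bundle $\omega$ of type $\det M'$ is ample. It is the union of a moduli scheme of abelian surfaces and a boundary of relative dimension 1 \cite[V.2]{FC90}. The supersingular locus has dimension 1 \cite{LO98}.
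\item For $n$ sufficiently divisible, a power of the Hasse invariant lifts to a section $A\in H^0(\cX,\omega^n)$, by ampleness. This section is non-zero at ordinary points, and its expansion at each $g\in G(\Zhat)$ is congruent to 1 modulo $p$.
\item The coefficients of any expansion of a modular form, of any type, are $p$-adically bounded. Indeed, the form is a linear combination of integral forms, which can be evaluated on Mumford's family; see \cite[III.9, V.1]{FC90} and \cite[\S2]{Liu19}.
\item A $\bar\partial$-closed $(0,2)$-form of type $U$ whose coefficients are automorphic cusp forms defines a class in $H^2$ of the subcanonical extension. This is compatible with pullback to Shimura varieties for $H$, where the Serre trace is a fixed multiple of integration \cite[\S\S2--3]{Har90}. Subcanonical extensions have no higher direct images on $X$ \cite[Theorem 1.1]{LS14}, so the class lies in $H^2$ of the cuspidal sheaf on $X$. (These statements pass from irreducible $U$ to general $U$ by d\'evissage.)
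\end{enumerate}

\section{Automorphic cohomology and periods}\label{sect:coh}

From now on $k$ and $\ell$ denote integers with $k+\ell=d+2$, positive unless stated otherwise.

\subsection{Nearly holomorphic forms}

Let $\cN$ be the space of modular forms on $H$, of any level, of type $\Sym^dV\otimes\det M'$. The values of $F\in\cN$ are polynomials of degree $d$ in $e_1,f_1,e_2,f_2$. Let $F_\ell$ be the part of degree $\ell-1$ in $e_2,f_2$, and put $y_j=\operatorname{Im}\tau_j$.

The substitution $e_j=1/(2iy_j)$, $f_j=1$ is the projection of $V_\CC$ onto $n(\tau)M'$ along its complex conjugate. It turns $F_\ell$ into a nearly holomorphic form of weight $(k,\ell)$. Every such form of degree less than $k$ in $1/y_1$ and less than $\ell$ in $1/y_2$ arises in this way. The substitution $e_j=0$, $f_j=1$ gives its \emph{holomorphic part} $F_\ell^{\mathrm{hol}}$. We identify a nearly holomorphic form with a function on $\RR_{>0}H(\QQ)\backslash H(\AA)$ as usual, by multiplying it by $y_1^{k/2}y_2^{\ell/2}$.

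\subsection{The discrete series}\label{sect:ds}

Let $K_\infty\cong\mathrm U(2)$ be the stabiliser of $i\cdot1_2$ in $\Sp_4(\RR)$. Then $V_\CC=V^+\oplus V^-$, where $V^-$ has the basis $z_j=f_j+ie_j$, of weights $(-1,0)$ and $(0,-1)$, and $V^+$ is its conjugate. The antiholomorphic tangent space $\fp^-$ consists of the matrices $Y(B)=\frac12\stbt{B}{-iB}{-iB}{-B}$ in the basis $e_1,e_2,f_1,f_2$, with $B$ symmetric. The map $Y(B)\mapsto\sum B_{ij}z_iz_j$ identifies it with $\Sym^2V^-$.

One summand $\Pi_\infty^-$ of $\Pi_\infty|_{\Sp_4(\RR)}$ has minimal $K_\infty$-type
\[ T=\Sym^{r_1+r_2+4}V^-\otimes(\det V^-)^{-r_2-1}, \]
of highest weight $(r_2+1,-r_1-3)$. The highest weights of its other $K_\infty$-types differ from this one by non-negative combinations of the simple roots $(2,0)$ and $(-1,-1)$ \cite[Theorem 9.20]{Kna86}. Hence:
\begin{equation}\label{eq:Ktypes}
\text{a $K_\infty$-type $(x,y)$ of $\Pi_\infty^-$ with $y\ge-r_1-3$ has $y=-r_1-3$ and $x\ge r_2+1$.}
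\end{equation}
The vector $\zeta_\ell=z_1^{k+r_2+1}z_2^{\ell+r_2+1}\in T$ has weight $(-k,-\ell)$; here we allow $\ell=0$.

Fix a Whittaker model $\zeta\mapsto W_\zeta$ of $\Pi_\infty$, to be normalised in \S\ref{sect:infty}. For $W$ in the Whittaker model $\cW(\Pif)$ and $\zeta\in T$, let $\varphi_{W,\zeta}\in\Pi$ have Whittaker function $W\cdot W_\zeta$. The \emph{period} of $F\in\cN$ is
\[ \cP(W,F)=\sum_{\ell=1}^{d+1}\int_{\RR_{>0}H(\QQ)\backslash H(\AA)}\varphi_{W,\zeta_\ell}(h)F_\ell(h)\,\dd h. \]

\subsection{The period as a trace}\label{sect:trace}

Put $U=\Sym^dV\otimes\Sym^{2r_2+2}M'\otimes(\det M')^{-r_2}$, and let $\cE$ be the cuspidal sheaf of type $\Hom(U,(\det M')^2)$. The group $P'\cap H$ acts on $f_1f_2$ as it does on $\det M'$. So $\widetilde F=F\otimes(f_1f_2)^{r_2+1}$ is a form on $H$ of type $U$.

Let $g\in G(\Af)$, and let $K'\subset H(\Zhat)\cap gKg^{-1}$ be an open subgroup fixing $F$. Let $S$ be the minimal compactification of the Shimura variety for $H$ of level $K'$, with dualising sheaf $\cK_S$. The map $(\tau,h)\mapsto(\tau,hg)$ defines a finite morphism $\iota:S\to X$. If $u$ is a local section of $\cE$, then $u(\widetilde F)$ has weight $(2,2)$ and vanishes on the boundary. Thus $F$ gives a map
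\begin{equation}\label{eq:mapF}
\iota^*\cE\longrightarrow\cK_S,\qquad u\longmapsto u\cdot F=u(\widetilde F)\,\frac{\dd\bq_1}{\bq_1}\wedge\frac{\dd\bq_2}{\bq_2}.
\end{equation}

\begin{proposition}\label{prop:class}
For each $W\in\cW(\Pif)^K$ there is a class $\xi_W\in H^2(X_\CC,\cE)$ such that, for all $g$, $K'$ and $F$ as above,
\[ \tr_S(\iota^*\xi_W\cdot F)=[H(\Zhat):K']\;\cP(gW,F). \]
\end{proposition}

\begin{proof}
A $(0,j)$-form of type $\Hom(U,(\det M')^2)$ is a $K_\infty$-map to $C^\infty(\RR_{>0}G(\QQ)\backslash G(\AA))$ from
\[ C_j=\textstyle\bigwedge^j\fp^-\otimes\Sym^dV_\CC\otimes\Sym^{2r_2+2}V^-\otimes(\det V^-)^{-r_2-2}. \]
We have $\bigwedge^2\fp^-\cong\Sym^2V^-\otimes\det V^-$. Projecting $V_\CC$ to $V^-$ and multiplying polynomials therefore gives a map $C_2\to T$. Its composite with $\zeta\mapsto\varphi_{W,\zeta}$ is a $(0,2)$-form.

Applying $\bar\partial$ to this form gives a $K_\infty$-map from $C_3$ to a copy of $\Pi_\infty^-$. Every weight $(x,y)$ of $C_3$ has $y\ge-r_1-3$. Equality holds only on the line of $z_2^d\otimes z_2^{2r_2+2}$, where $x=r_2-1$. By \eqref{eq:Ktypes} the map is zero. So the form is closed, and by (F4) it defines a class.

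Restricting to $H$ amounts to evaluating on $z_1^2\wedge z_2^2\in\bigwedge^2\fp^-$, which corresponds to a multiple of $z_1z_2$. The projection of $\widetilde F$ is $\sum_\ell F_\ell(h)\,z_1^{k-1}z_2^{\ell-1}\otimes(z_1z_2)^{r_2+1}$. The product of these is $\sum_\ell F_\ell(h)\zeta_\ell$. This gives the formula up to a non-zero constant independent of $W,g,K'$ and $F$, which we absorb into $\xi_W$.
\end{proof}

\section{A $p$-adic bound for the periods}\label{sect:bound}

In this section $|\cdot|$ is the $p$-adic absolute value. For a vector, matrix, polynomial or Fourier series, $\|\cdot\|$ is the supremum of the absolute values of the coefficients.

\subsection{Statement of Theorem \ref{thm:bound}}\label{sect:statement}

Let $\cL_0=V(\Zp)$ and $e_0=e_1+e_2$. For $m\ge1$, let $g_m\in\Sp_4(\Qp)$ send the standard basis to $p^{-m}e_0,\ e_2,\ f_2-f_1,\ p^mf_1$. Then
\[ \cL_m\coloneqq g_m\cL_0=p^{-m}\Zp e_0+\{v\in\cL_0:\langle e_0,v\rangle\in p^m\Zp\} \]
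is a self-dual lattice. Let $B_\Delta\subset H(\Zp)$ be the stabiliser of $\Zp e_0$; it consists of the upper triangular pairs with $a_1=a_2$.

For $F\in\cN$, let $F_h$ be its expansion at $h\in H(\Zhat)$, and put $\|F\|=\max_h\|F_h\|$. This is finite by (F3). Put also
\[ \|F\|^\flat=\sup_h\Big\|\sum_\ell a_1^{k-1}a_2^{\ell-1}F_\ell^{\mathrm{hol}}(\tau,h)\Big\|, \]
where $h$ runs over the elements of $H(\Zhat)$ with $h_p$ upper triangular, and $a_1,a_2$ are the top left entries of $h_p$.

\begin{theorem}\label{thm:bound}
Let $W\in\cW(\Pif)^K$. There is a constant $C$ such that, for every $F\in\cN$ fixed by $K\cap H(\Af^p)$ and by $B_\Delta$, and for all sufficiently large $m$,
\[ \big|p^{(r_1+4)m}\,\cP(g_mW,F)\big|\le C\max\big(\|F\|^\flat,\ p^{-m/3}\|F\|\big). \]
\end{theorem}

The proof occupies the rest of this section. Choose $n\ge1$ such that the principal congruence subgroup of $H(\Zp)$ of level $p^n$ fixes $F$, and let $m\ge3n$. For given $n$ and $m$, both sides are continuous functions on a finite-dimensional space of forms. Since $\Qbar$ is dense in $\CC_p$, we may assume that $F$ is defined over a number field $E'$. We take $E'$ to contain the $Np^{2m}$-th roots of unity, and let $\cO\subset E'$ be the valuation ring of $|\cdot|$.

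Let $K_m\subset H(\Zp)$ be the stabiliser of $\cL_m$. It preserves $p^m\cL_m+p^m\cL_0=\Zp e_0+p^m\cL_0$, so it fixes $F$. Its index is at most the size of the $G(\Zp)$-orbit of $\cL_m$:
\begin{equation}\label{eq:index}
[H(\Zp):K_m]\le p^{4m}(1+p^{-1}+p^{-2}+p^{-3})<2p^{4m}.
\end{equation}
We apply \S\ref{sect:trace} with $g=g_m$ and $K'=(K\cap H(\Af^p))\times K_m$. Let $\cS$ be the normalisation of $\cX_\cO$ in $S_{E'}$. It is normal, finite over $\cX_\cO$, and flat over $\cO$, with generic fibre $S_{E'}$.

\subsection{The generic points of the special fibre}

The $j$-invariants $j_1,j_2$ of the two universal elliptic curves $E_1,E_2$ are rational functions on $S$. For $h\in H(\Zhat)$, the norm of the expansion at $h$ is multiplicative on modular forms, by Gauss's lemma. So it defines an absolute value $|\cdot|_h$ on the function field of one component of $S_{E'}$. This extends the Gauss norm of $E'(j_1,j_2)$, because $j\in\bq^{-1}+\ZZ[[\bq]]$. Every extension is of this form: the principal-level cover of the $(j_1,j_2)$-plane is Galois, with group a quotient of $H(\Zhat)$, and this group permutes the extensions transitively.

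\begin{lemma}\label{lem:generic}
Let $z$ be a generic point of the special fibre of $\cS$. Then $\cO_{\cS,z}$ is the valuation ring of some $|\cdot|_h$, and the image of $z$ in $\cX$ is an ordinary point of the moduli scheme.
\end{lemma}

\begin{proof}
The residue field of $z$ has transcendence degree 2 over $\mathbf F_p$. By finiteness so does that of its image $x$. By (F1), $x$ is neither in the boundary nor supersingular. We therefore have an abelian scheme $\mathcal A$ over the discrete valuation ring $\cO_{\cS,z}$, whose generic fibre is isogenous to $E_1\times E_2$. So the $E_i$ have good reduction, and the geometric special fibre $\bar{\mathcal A}$ is a quotient of $\bar E_1\times\bar E_2$ by a finite subgroup scheme.

Let $\mathbf k$ be the algebraic closure of $\mathbf F_p(\bar j_1,\bar j_2)$. At most one $\bar E_i$ is supersingular. Hence the local-local part of this subgroup scheme is the kernel of a power of Frobenius on a single elliptic curve. Its \'etale and multiplicative parts are rigid. So the subgroup scheme is defined over $\mathbf k$, and therefore so is $\bar{\mathcal A}$, together with its polarisation and level structure.

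Thus $\mathbf k$ has transcendence degree 2, and $\bar j_1,\bar j_2$ are algebraically independent. This says that $z$ lies over the Gauss norm. It also shows that both $\bar E_i$ are ordinary.
\end{proof}

\subsection{Integral differential forms}

We recall some Grothendieck duality \cite{Hart66}. A normal flat $\cO$-scheme of finite type and relative dimension 2 has a dualising sheaf $\cK$. It is a reflexive sheaf of rational 2-forms, and its formation is Zariski-local. If the scheme is proper, the Serre trace maps $H^2(\cK)$ into $\cO$. If the scheme is a finite cover of a smooth $\cO$-scheme $\mathcal B$, then $\cK$ consists of the forms $\Theta$ such that $\Tr(f\Theta)$ is regular on $\mathcal B$ for every regular function $f$.

For $h\in H(\Zhat)$, let the \emph{width} $w_h$ be the index in $N_H(\Zp)$ of the stabiliser of $h_p\cL_m$. It is a power of $p$, so $|w_h|=1/w_h$.

\begin{lemma}\label{lem:dualising}
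Let $z$ be as in Lemma~\ref{lem:generic}, and let $\Theta=b\,\frac{\dd\bq_1}{\bq_1}\wedge\frac{\dd\bq_2}{\bq_2}$ be a rational 2-form on $S_{E'}$. If $|w_hb|_h\le|4|$ for every $h$ which defines $z$, then $\Theta\in\cK_{\cS,z}$.
\end{lemma}

\begin{proof}
Multiply $\Theta$ by a function which is a unit at $z$ and is small at the other extensions of the Gauss norm. We may then assume the inequality for all $h$. The ring $\cO_{\cS,z}$ is also a local ring of the normalisation of $\mathcal B=\Spec\cO[j_1,j_2]$ in $S$, so we may compute the stalk on that scheme. The form $\dd j_1\wedge\dd j_2$ is $\frac{\dd\bq_1}{\bq_1}\wedge\frac{\dd\bq_2}{\bq_2}$ times a series of norm 1. It therefore suffices to show that $\Tr(f\Theta)$ has integral expansion whenever $|f|_h\le1$ for all $h$.

A general fibre of $S$ over the $(j_1,j_2)$-plane is the quotient of $H(\Zhat)/K'$ by the free action of $\{\pm1\}^2$. So the expansion in question is
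\[ \tfrac14\sum_{h\in H(\Zhat)/K'}(fb)(\tau,h). \]
Group the terms into orbits under $N_H(\ZZ)$, which acts by translating $\tau$. The sum over the orbit of $h$ is the size of the orbit times the part of $(fb)(\tau,h)$ with integer exponents. The size of the orbit is divisible by $w_h$, and the lemma follows.
\end{proof}

\subsection{The lattice computation}

Choose $A$ as in (F2), of weight $n_0$ large enough that $\cE\otimes\omega^{n_0}$ is generated over $\QQ$ by finitely many global sections $u_i$. These choices are independent of $F$ and $m$.

\begin{lemma}\label{lem:estimate}
There is a constant $C_0$, depending only on the $u_i$, such that $b=(u_i/A)(\widetilde F)$ satisfies
\[ |w_hb|_h\le C_0\,p^{r_1m}\max\big(\|F\|^\flat,\ p^{-m/3}\|F\|\big)\qquad\text{for all $i$ and all $h\in H(\Zhat)$.} \]
\end{lemma}

\begin{proof}
By the Iwasawa decomposition and strong approximation, $hg_m=\gamma g'$ with $\gamma\in P(\QQ)$ and $g'\in G(\Zhat)$. Let $\gamma_0\in P\cap P'$ be the Levi component of $\gamma$, and let $D$ be its action on $M'$. Then $J(\gamma,-)=\gamma_0$, so
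\[ (u_i/A)(\tau,hg_m)=\gamma_0\cdot(u_i/A)(\gamma^{-1}\tau,g'). \]
For diagonal $\tau$, the series $u_i(\gamma^{-1}\tau,g')$ and $A(\gamma^{-1}\tau,g')$ come from the expansions at $g'$ by replacing each monomial by a root of unity times a monomial in $\bq_1,\bq_2$. By (F3) the first is bounded by a constant $C_0$, and by (F2) the second is congruent to 1. Putting $\delta=\|D^{-1}f_1\|\,\|D^{-1}f_2\|$, we get
\begin{equation}\label{eq:three}
|w_hb|_h\le C_0\cdot\big(|\det D|\,\delta\big)^{r_2}\cdot\frac{|\det D|^2\,\delta}{w_h}\cdot\|\gamma_0^{-1}F_h\|.
\end{equation}

Let $\cL=h_p\cL_m=\gamma\cL_0$, and let $\pr$ be the projection onto $M'$. Then $\gamma_0\cL_0=(\cL\cap M)\oplus\pr\cL$, and the two summands are dual. Write
\[ h_pe_0=x+y,\qquad x=a_1e_1+a_2e_2,\qquad y=c_1f_1+c_2f_2, \]
and put $t=\min(m,v_p(c_1),v_p(c_2))$. Since $p^{-m}(x+y)\in\cL\subset p^{-m}\Zp(x+y)+\cL_0$, we have
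\begin{equation}\label{eq:lattices}
\pr\cL\subset p^{t-m}\cL_0,\qquad \cL\cap M\subset p^{-t}\Zp x+\cL_0.
\end{equation}
Hence $\|D\|\le p^{m-t}$, with equality if $t<m$, and $\|D^{-1}\|\le p^t$. Note also that $|\det D|=\|D\|/\|D^{-1}\|$ and $\delta\le\|D^{-1}\|^2$. We now bound the three factors in \eqref{eq:three}.

\emph{The first factor.} We have $|\det D|\,\delta\le\|D\|\,\|D^{-1}\|\le p^m$. So this factor is at most $p^{r_2m}$.

\emph{The second factor.} We claim that it is at most $\min(1,p^{2t-m})$. Suppose that $(n(b_1),n(b_2))$ stabilises $\cL$. Then $p^{-m}(x+y)$ pairs integrally with its image, which says that $b_1c_1^2+b_2c_2^2\in p^{2m}\Zp$. Thus
\[ w_h\ge p^{2(m-t)}\ge\|D\|^2\ge|\det D|^2\delta. \]
This gives the bound 1, which suffices if $t=m$.

Next, $n(\tau)$ stabilises $\cL$ exactly when the bilinear form $\tau$ on $M'$ is integral on $\pr\cL=DM'(\Zp)$. These $\tau$ form a lattice of volume $|\det D|^{-3}$. Its image under $\tau\mapsto\tau_{12}$ is the ideal generated by the coefficients of the polynomial $(D^{-1}f_1)(D^{-1}f_2)$, which has volume $\delta$. The kernel of this map is the stabiliser of $\cL$ in $N_H(\Qp)$, so that group has volume $|\det D|^{-3}\delta^{-1}$. Hence $w_h\ge|\det D|^3\delta$. If $t<m$, the second factor is therefore at most $|\det D|^{-1}\le p^{2t-m}$.

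\emph{The third factor.} View $F_h$ as a polynomial function on $V$, by letting $e_j$ and $f_j$ act as $\langle-,e_j\rangle$ and $\langle-,f_j\rangle$. Then $(\gamma_0^{-1}F_h)(v)=F_h(\gamma_0v)$. By \eqref{eq:lattices}, $\gamma_0\cL_0\subset p^{-m}(\Zp x+p^t\cL_0)$. Expanding the polynomial gives
\[ \|\gamma_0^{-1}F_h\|\le p^{dm}\max\big(\|F_h(x)\|,\ p^{-t}\|F\|\big),\qquad F_h(x)=\sum_\ell a_1^{k-1}a_2^{\ell-1}F^{\mathrm{hol}}_\ell(\tau,h). \]

Together these show that
\[ |w_hb|_h\le C_0\,p^{r_1m}\min(1,p^{2t-m})\max\big(\|F_h(x)\|,\ p^{-t}\|F\|\big). \]
If $t\le m/3$, the lemma follows from $\|F_h(x)\|\le\|F\|$. If $t\ge m/3\ge n$, then $h_p$ is congruent modulo $p^n$ to an upper triangular element of $H(\Zp)$ with the same $a_1,a_2$. So $\|F_h(x)\|\le\|F\|^\flat$, and the lemma follows again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

Extend $\cE$ to a coherent sheaf on $\cX$, by taking the subsheaf generated by the $u_i\otimes\omega^{-n_0}$. At an ordinary point it is generated by the $u_i/A$. Let $B$ be the largest of the numbers $|w_hb|_h$ in Lemma~\ref{lem:estimate}, and let $c\in E'$ satisfy $|c|B\le|4|$.

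By Lemmas~\ref{lem:generic} and~\ref{lem:dualising}, the map \eqref{eq:mapF} attached to $cF$ sends $\iota^*\cE$ into $\cK_\cS$ at each generic point of the special fibre. It also does so on the generic fibre. Since $\cK_\cS$ is reflexive, it does so everywhere. Hence $\tr_S(\iota^*\xi\cdot cF)\in\cO$ for all $\xi\in H^2(\cX,\cE)$. As $B\in|E'|$, this gives
\[ |\tr_S(\iota^*\xi\cdot F)|\le4B. \]
The class $\xi_W$ is a fixed finite $\CC$-linear combination of such classes $\xi$. Proposition~\ref{prop:class} and \eqref{eq:index} now give $|\cP(g_mW,F)|\le C_1p^{4m}B$, where $C_1$ depends only on $W$, $N$ and the $u_i$. Lemma~\ref{lem:estimate} completes the proof.\qed

\section{Eisenstein series}\label{sect:eis}

We recall some classical formulae; compare \cite{Kat76}. For a Schwartz function $\Phi$ of two variables, local or adelic, put $(h\Phi)(x)=\Phi(xh)$ and $\Phi'(u,v)=\int\Phi(u,w)\psi(vw)\,\dd w$. Given $k\ge1$, we extend a Schwartz function on $\Af^2$ to $\AA^2$ by the factor $\Phi_\infty(x,y)=2^{1-k}(x+iy)^ke^{-\pi(x^2+y^2)}$. The Eisenstein series
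\[ \Eis(h,\Phi,s)=|\det h|^s\int_0^\infty\sum_{x\in\QQ^2-0}\Phi(zxh)\,z^{2s}\,\dd^\times z \]
has weight $k$ and is entire in $s$. Poisson summation in the second variable gives its Whittaker function:
\begin{equation}\label{eq:eiswhit}
\int_{\QQ\backslash\AA}\Eis(n(x)h,\Phi,s)\psi(x)\,\dd x=|\det h|^s\int_0^\infty\sum_{u\in\QQ^\times}(h\Phi)'\big(zu,(zu)^{-1}\big)\,z^{2s-1}\,\dd^\times z.
\end{equation}

For characters $\chi_1,\chi_2$ of $\Zp^\times$, let $\Phi_{\chi_1,\chi_2}$ be the function on $\Qp^2$ whose transform $\Phi'_{\chi_1,\chi_2}(u,v)$ equals $\chi_1(u)\chi_2(v)$ on $\Zp^\times\times\Zp^\times$ and vanishes elsewhere. Then
\begin{equation}\label{eq:borel}
\stbt{x}{*}{0}{y}\Phi_{\chi_1,\chi_2}=\chi_1(x)\chi_2(y)^{-1}\,\Phi_{\chi_1,\chi_2}\qquad\text{for }\stbt{x}{*}{0}{y}\in\GL_2(\Zp).
\end{equation}
Suppose that the component of $\Phi$ at $p$ is of this form. For $j,j'\ge0$, let $\Eis_{j,j'}(\Phi)$ be the series with $k=j+j'+1$ and $s=\frac{j'-j+1}{2}$. It is nearly holomorphic of degree at most $\min(j,j')$. If $h\in\GL_2(\Af)$ is upper triangular at $p$, the holomorphic part of its expansion at $h$ is
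\begin{equation}\label{eq:qexp}
|\det h|^s\sum_{u,v\in\QQ,\ uv>0}\sgn(u)\,u^jv^{j'}\,(h\Phi)'(u,v)\,\bq^{uv},
\end{equation}
where only the finite part of $\Phi$ appears.

\section{Integral formulae for $L$-functions}\label{sect:zeta}

\subsection{The global integral}

Let $f$ be a holomorphic modular form of weight $\ell$, not necessarily cuspidal. Suppose that its Whittaker function is a product $\prod_vW'_v$, with $W'_\infty(\diag(y,1))=y^{\ell/2}e^{-2\pi y}$ for $y>0$. For factorisable $W$ and $\Phi$, and $\operatorname{Re}s\gg0$, Novodvorsky's identity \cite{Nov79,Sou84} reads
\begin{equation}\label{eq:unfold}
\int_{\RR_{>0}H(\QQ)\backslash H(\AA)}\varphi_{W,\zeta_\ell}(h)\,\Eis(h_1,\Phi,s)f(h_2)\,\dd h=\prod_vZ(W_v,\Phi_v,W'_v,s),
\end{equation}
where $W_\infty=W_{\zeta_\ell}$ and
\[ Z(W,\Phi,W',s)=\int_{(N_H\backslash H)(\QQ_v)}W(h)\,\Phi((0,1)h_1)\,W'(h_2)\,|\det h|^s\,\dd h. \]
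The proof uses only the cuspidality of $\Pi$. Indeed, put $\bfm(g)=(\diag(\det g,1),g)\in H$. After unfolding $\Eis$, one averages $\varphi_{W,\zeta_\ell}$ over the elements $(n(x),1)$. This average is the sum of the left translates of its Whittaker function by $\bfm(g)$, for $g\in N_2(\QQ)\backslash\GL_2(\QQ)$, where $N_2=\{n(x)\}$. Unfolding this sum gives \eqref{eq:unfold}.

\subsection{Finite places}

Let $q$ be a prime and $\theta_1,\theta_2$ characters of $\Qp[q]{}^\times$ when $q=p$, or of $\QQ_q^\times$ in general. The principal series $\theta_1\boxplus\theta_2$, which may be reducible, has the Whittaker functions
\[ W^\Psi(h)=\theta_1(\det h)|\det h|^{1/2}\int_{\QQ_q^\times}(h\Psi)'(z,z^{-1})\,(\theta_1/\theta_2)(z)\,\dd^\times z, \]
for $\Psi$ a Schwartz function on $\QQ_q^2$.

\begin{proposition}\label{prop:tame}\
\begin{enumerate}[(i)]
\item For unramified $\Pi_q$ and $\sigma_q$ and normalised spherical data, $Z=L(\Pi_q\otimes\sigma_q,s)$.
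\item Fix the restrictions of $\theta_1,\theta_2$ to $\ZZ_q^\times$, and put $X_j=\theta_j(q)q^{-s}$. Then the ratios
\[ Z(W,\Phi,W^\Psi,s)\big/L(\Pi_q\otimes\theta_1,s)L(\Pi_q\otimes\theta_2,s) \]
span $\CC[X_1^{\pm1},X_2^{\pm1}]$.
\item If $\Pi_q$ is unramified and $\sigma_q$ is irreducible and generic, the integrals with $W'\in\cW(\sigma_q)$ span $L(\Pi_q\otimes\sigma_q,s)\,\CC[q^{\pm s}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is in \cite{Nov79} and part (iii) in \cite{Sou84}. For (ii), put $\bw=\stbt0{-1}10$. Inserting the integral defining $W^\Psi$ and changing variables gives
\begin{align*}
Z&=\int_{N_H\backslash H}B(h)\,\Phi((0,1)h_1)\,\Psi((0,1)h_2)\,\theta_1(\det h)|\det h|^{s+1/2}\,\dd h,\\
B(h)&=\int_{\QQ_q^\times}\int_{\QQ_q}W\big(\diag(y,y,1,1)\,(1,\bw^{-1}n(x))\,h\big)\,\theta_2(y)|y|^{s-3/2}\,\dd x\,\dd^\times y.
\end{align*}
By Takloo-Bighash \cite{TB00}, the values of $B/L(\Pi_q\otimes\theta_2,s)$ span $\CC[X_2^{\pm1}]$. So for each $X_2\in\CC^\times$ these functions form a split Bessel model of $\Pi_q$, and the first line is Piatetski-Shapiro's integral for that model. By R\"osner and Weissauer \cite{RW20,RW25}, for any split Bessel model of a generic representation those integrals span $L(\Pi_q\otimes\theta_1,s)\,\CC[X_1^{\pm1}]$. (These two results and (iii) are stated in this form in \cite[\S\S4--5]{Loe24}.)

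For fixed $|\det h|$ the integrand has compact support. So each ratio is a Laurent series in $X_1$ with coefficients in $\CC[X_2^{\pm1}]$. It is a finite series for each of uncountably many values of $X_2$, so it is a finite series. The span of the ratios is an ideal: translating all the data by $H$ multiplies by powers of $X_1$, and dilating $\Psi$ multiplies by powers of $X_2/X_1$, up to constants. This ideal has no zeros, so it is the unit ideal.
\end{proof}

\subsection{Local calculations at $p$}\label{sect:atp}

For $I=\{i,j\}$ one of the pairs $12,13,24,34$, put $\lambda_I=p^{r_1+2}\alpha_i\alpha_j/(\alpha_1\alpha_4)$. Klingen-ordinarity says that $\lambda=\lambda_{12}$ is a $p$-adic unit. Write $\prod_{I\ne12}(Y-\lambda_I)=\sum_{j=0}^3\epsilon_jY^j$. For any sequence $(z_m)$, define
\[ z_m^\sharp=\lambda^{-m-3}\sum_{j=0}^3\epsilon_jz_{m+j}. \]
Let $\pi_I$ be the unramified principal series of $\GL_2(\Qp)$ with Satake parameters $p^{-(r_1+r_2+3)/2}\alpha_i$, for $i\in I$. Let $W_I$ be its normalised spherical $\psi$-Whittaker function, and $W^0$ that of $\Pi_p$.

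\begin{proposition}\label{prop:atp}
Let $\sigma'=\theta_1\boxplus\theta_2$, where $\theta_j$ restricts to $\chi_j$ on $\Zp^\times$ and $\chi_1\chi_2=\chi\rho$. Let $W'$ be a Whittaker function for $\sigma'$ with $W'(\diag(x,1))=\chi(x)\one_{\Zp^\times}(x)$. Put $z_m=p^{(r_1+4)m}Z(g_mW^0,\Phi_{\chi^{-1},\rho},W',s)$. Then for all large $m$,
\[ z_m^\sharp=c_p\,\chi\rho(-1)\prod_{j=1}^2R\big(p^{s+(r_1+r_2+1)/2}/\theta_j(p),\,\chi_j\big)\,L(\Pi_p\otimes\theta_j,s), \]
where $c_p\ne0$ depends only on $\Pi_p$.
\end{proposition}

\begin{proof}
We write $\doteq$ for equality up to a positive constant depending only on $p$. The vector $g_mW^0$ is fixed by the stabiliser of $\cL_m$. This contains $N_H(\Zp)$, and also $(n(-b),n(b))$ for $b\in p^{-m}\Zp$. So for such $b$ we may move $n(b)$ from $\Phi$ to $W'$ without changing $Z$.

Now $n(b)$ multiplies $\Phi'(u,v)$ by $\psi(-buv)$, and $W'(\diag(x,1))$ by $\psi(-bx)$. On $\Zp$, the function $\rho\one_{\Zp^\times}$ is a finite linear combination of characters $\psi(-bx)$. Since $\chi^{-1}(u)\rho(v)=(\chi\rho)^{-1}(u)\rho(uv)$, for large $m$ we may replace the data by data with
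\[ \Phi(x,y)=(\chi\rho)^{-1}(x)\one_{\Zp^\times}(x)\one_{\Zp}(y),\qquad W'(\diag(x,1))=\chi\rho(x)\one_{\Zp^\times}(x). \]

On the support of $\Phi$, write $h=\bfm(g)\cdot x\cdot(\bw n(y/x),1)$, so that $\dd h\doteq|\det g|^{-1}\dd g\,\dd x\,\dd y$. The integrand is independent of $x$ and $y$. The lattice $(\bw,1)\cL_m$ has the basis $p^me_1,\ e_2,\ f_2+e_1,\ p^{-m}(f_1+e_2)$. It therefore equals $n_1t_m\cL_0$, where $n_1=n\big(\stbt0110\big)$ and $t_m=\diag(p^m,1,1,p^{-m})$. The $(1,2)$ entry of $\bfm(g)n_1\bfm(g)^{-1}$ is $-g_{21}$, and its $(2,3)$ entry is 0. Hence
\[ Z\doteq\int_{N_2\backslash\GL_2}W^0(\bfm(g)t_m)\,\psi(-g_{21})\,W'(g)\,|\det g|^{s-1}\,\dd g. \]

Both sides of the proposition are Laurent series in $p^{-s}$ whose coefficients are continuous in the $\alpha_i$, and our lower bounds on $m$ do not involve the $\alpha_i$. So we may take the $\alpha_i$ in general position. The Casselman--Shalika formula \cite{CS80}, with the terms of Weyl's character formula grouped in pairs, gives
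\[ p^{(r_1+4)m}\,W^0(\bfm(g)t_m)=|\det g|\;\one_{p^{-m}\Zp^2}((0,1)g)\sum_Ic_I\lambda_I^mW_I(g). \]
Here $c_{12}^{-1}=(1-\frac{\alpha_3}{\alpha_1})(1-\frac{\alpha_3}{\alpha_2})(1-\frac{\alpha_4}{\alpha_1})$, and the other $c_I$ are its Weyl conjugates. Thus $z_m\doteq\sum_Ic_I\lambda_I^mZ_I$, where
\[ Z_I=\int_{N_2\backslash\GL_2}W_I(g)W'(g)\,\Xi((0,1)g)\,|\det g|^s\,\dd g,\qquad\Xi(x,y)=\psi(-x)\one_{p^{-m}\Zp^2}(x,y). \]

Let $\omega_I$ be the product of the central characters of $\pi_I$ and $\sigma'$. The local functional equation \cite[Theorem 2.7]{JPSS83} says that
\[ \chi\rho(-1)\,\gamma(\pi_I\times\sigma',s,\psi)\,Z_I=\int_{N_2\backslash\GL_2}W_I(g)W'(g)\,\widehat\Xi((0,1)g)\,\omega_I(\det g)^{-1}|\det g|^{1-s}\,\dd g, \]
where $\widehat\Xi(u,v)=\iint\Xi(x,y)\psi(xv-yu)\,\dd x\,\dd y$. This transform is $p^{2m}$ times the indicator function of $(0,1)+p^m\Zp^2$. So for large $m$ the right-hand side is, up to $\doteq$,
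\[ \int_{\Qp^\times}W_I(\diag(x,1))\,W'(\diag(x,1))\,\omega_I(x)^{-1}|x|^{-s}\,\dd^\times x=1. \]

The operation $\sharp$ kills the terms with $I\ne12$. It replaces $c_{12}\lambda^m$ by $c_{12}\prod_{I\ne12}(1-\lambda_I/\lambda)=1+\alpha_3/\alpha_1$. Hence
\[ z_m^\sharp\doteq(1+\alpha_3/\alpha_1)\,\chi\rho(-1)\,\gamma(\pi_{12}\times\sigma',s,\psi)^{-1}. \]
For our $\Pi$ the first factor is non-zero, since $v_p(\alpha_3/\alpha_1)=r_1+2$. Finally, the $\gamma$-factor is a product of four of Tate's. If $\theta$ restricts to $\chi_j$, then $\gamma(\theta,s,\psi)^{-1}$ is $(1-p^{s-1}/\theta(p))/(1-\theta(p)p^{-s})$ for $\chi_j=1$, and $\chi_j(-1)G(\chi_j)(p^{s-1}/\theta(p))^n$ for $\chi_j$ of conductor $p^n>1$. This gives the stated formula.
\end{proof}

\subsection{Local integrals at $\infty$}\label{sect:infty}

We have $L(\Pi_\infty,s)=\Gamma_\CC(s+\frac{r_1+r_2+3}{2})\Gamma_\CC(s+\frac{d+1}{2})$, where $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$. Put $L_\ell(s)=L(\Pi_\infty,s+\frac{\ell-1}{2})L(\Pi_\infty,s-\frac{\ell-1}{2})$. In the setting of Theorem~\ref{thm:B} this is $L(\Pi_\infty\otimes\sigma_\infty,s)$.

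\begin{proposition}\label{prop:infty}
The Whittaker model of $\Pi_\infty$ can be scaled so that the factor at $\infty$ in \eqref{eq:unfold} equals $L_\ell(s)$ for all $1\le\ell\le d+1$ simultaneously.
\end{proposition}

\begin{proof}
Let $W_\ell(y_1,y_2)$ be the value of $W_{\zeta_\ell}$ at $\diag(y_1^{1/2},y_2^{1/2},y_2^{-1/2},y_1^{-1/2})$. By the Iwasawa decomposition, the factor at $\infty$ is a fixed multiple of
\[ Z_\ell(s)=(\tfrac i2)^k\pi^{-s-k/2}\,\Gamma(s+\tfrac k2)\,M_\ell(s),\qquad M_\ell(s)=\iint W_\ell\;y_1^{s-1}y_2^{\ell/2-1}e^{-2\pi y_2}\,\dd^\times y_1\,\dd^\times y_2. \]
By Moriyama's formula \cite[\S3]{Mor04}, $W_\ell$ is a non-zero multiple of
\begin{multline*}
e^{-2\pi y_2}\iint(4\pi^3y_1)^{(k+1-s_1)/2}(4\pi y_2)^{(\ell-s_2)/2}\,\frac{\Gamma(s_1+\ell+r_2+1)}{\Gamma(s_1)}\\
\times\Gamma(\tfrac{s_1+s_2+2r_2+3}{2})\,\Gamma(\tfrac{s_1+s_2+1}{2})\,\Gamma(\tfrac{s_1}{2})\,\Gamma(-\tfrac{s_2}{2})\,\dd s_1\,\dd s_2,
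\end{multline*}
taken over vertical lines with $\operatorname{Re}s_1>0>\operatorname{Re}s_2$ and $\operatorname{Re}(s_1+s_2)>-1$. In $M_\ell(s)$, the integral over $y_1$ sets $s_1=2s+k-1$, and that over $y_2$ contributes $\Gamma(\ell-1-\frac{s_2}{2})$. Barnes' first lemma and the duplication formula then show that $M_\ell(s)$ is a non-zero multiple of
\[ (16\pi^3)^{-s}\,\Gamma(s+\tfrac k2+r_2+1)\,\Gamma(s+\tfrac k2+\ell-1)\,\Gamma(s+\tfrac k2+\ell+r_2). \]
That is, $Z_\ell=C_\ell L_\ell$ with $C_\ell\ne0$. It remains to show that $C_\ell=C_{\ell+1}$ for $1\le\ell\le d$.

Let $Y_{11},Y_{12},Y_{22}\in\fp^-$ correspond to $z_1^2,\,2z_1z_2,\,z_2^2$. The vector $Y_{11}\otimes\zeta_{\ell+1}-Y_{12}\otimes\zeta_\ell+Y_{22}\otimes\zeta_{\ell-1}$ is divisible by $(z_1\otimes z_2-z_2\otimes z_1)^2$. So it lies in the summand of $\fp^-\otimes T$ of highest weight $(r_2-1,-r_1-3)$. By \eqref{eq:Ktypes} its image in $\Pi_\infty$ is zero.

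Put $\partial_j=y_j\,\partial/\partial y_j$. On Whittaker functions of weight $(-k,-\ell)$, the operators $Y_{11}$ and $Y_{22}$ are the lowering operators $\partial_1+\frac k2$ and $\partial_2-2\pi y_2+\frac\ell2$. The Iwasawa decomposition writes $Y_{12}$ as a sum of three terms: the root vector with $(1,2)$ entry 1, a root vector on which the Whittaker character vanishes, and the element $z_2\,\partial/\partial z_1$ of $\operatorname{Lie}(K_\infty)_\CC$. Thus $Y_{12}W_\ell=-2\pi i(y_1/y_2)^{1/2}W_\ell+(k+r_2+1)W_{\ell+1}$, and the relation above becomes
\[ \big(\partial_1-\tfrac{k+3}{2}-r_2\big)W_{\ell+1}+2\pi i\,(y_1/y_2)^{1/2}W_\ell+\big(\partial_2-2\pi y_2+\tfrac{\ell-1}{2}\big)W_{\ell-1}=0. \]
Integrate this against $y_1^{s-1}y_2^{(\ell-1)/2}e^{-2\pi y_2}$, for $\operatorname{Re}s\gg0$. The last term is then a total derivative, and we obtain $(s+\frac{k+1}{2}+r_2)M_{\ell+1}(s)=2\pi i\,M_\ell(s+\frac12)$. Hence
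\[ \frac{Z_\ell(s+\frac12)}{Z_{\ell+1}(s)}=\frac{(s+\frac{k-1}{2})(s+\frac{k+1}{2}+r_2)}{(2\pi)^2}=\frac{L_\ell(s+\frac12)}{L_{\ell+1}(s)}.\qedhere \]
\end{proof}

We use this scaling from now on.

\section{Construction of the $p$-adic $L$-functions}\label{sect:final}

\subsection{The factors at $p$}

\begin{lemma}\label{lem:R}
The factors $R_p$ in Theorems~\ref{thm:A} and~\ref{thm:B} are non-zero.
\end{lemma}

\begin{proof}
Only $\chi=1$ needs an argument. Let $\beta$ be one of the $\beta_j$; for Theorem~\ref{thm:A}, take $\ell=1$ and $\beta=1$. Then $0\le v_p(\beta)\le\ell-1$, and $\beta$ has complex absolute value $p^{(\ell-1)/2}$. The $\alpha_i$ are $p$-integral \cite{Laf11}, so $v_p(\alpha_i)\le r_2+1$ for $i=1,2$, and $v_p(\alpha_i)\ge r_1+2$ for $i=3,4$. Their complex absolute values lie strictly between $p^{(r_1+r_2+2)/2}$ and $p^{(r_1+r_2+4)/2}$, by \cite{JS81} applied to the lift of $\Pi$ to $\GL_4$ \cite{AS06}.

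If $\alpha_i\beta=p^{a+r_2+\ell}$ with $i\le2$, the valuations force $a=0$. But $|\alpha_i\beta|_\infty>p^{(r_1+r_2+\ell+1)/2}\ge p^{r_2+\ell}$. If $\alpha_i\beta=p^{a+r_2+\ell+1}$ with $i\ge3$, they force $a=d'$, so that $\alpha_i\beta=p^{r_1+2}$. But $|\alpha_i\beta|_\infty<p^{(r_1+r_2+\ell+3)/2}\le p^{r_1+2}$.
\end{proof}

\subsection{The measures}\label{sect:measures}

We treat two cases together. In \emph{case A} we fix $\rho$, and consider the pairs $(a,\chi)$ with $0\le a\le d$ and $(-1)^a\chi(-1)=-\rho(-1)$. We put
\[ I(a,\chi)=(-1)^{a+1}R_p(\Pi,a,\chi)\,\Lambda(\Pi\otimes\chi^{-1},\tfrac{1-d}{2}+a)\cdot R_p(\Pi,0,\rho)\,\Lambda(\Pi\otimes\rho^{-1},\tfrac{1-d}{2}). \]
In \emph{case B} we consider all pairs with $0\le a\le d'$, and put
\[ I(a,\chi)=R_p(\Pi\otimes\sigma,a,\chi)\,\Lambda(\Pi\otimes\sigma\otimes\chi^{-1},\tfrac{1-d'}{2}+a). \]

\begin{proposition}\label{prop:measure}
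In each case there is a bounded $\CC_p$-valued measure on $\Zp^\times$ whose integral against $x^a\chi(x)$ is $I(a,\chi)$. In case A we may take it to vanish on functions of the same parity as $\rho$.
\end{proposition}

\begin{proof}
\emph{The test data.} By Proposition~\ref{prop:tame}, we can choose finitely many sets of data away from $p\infty$ whose zeta integrals sum to the product of the $L$-factors there. In case A these are triples $(W^p,\Phi^p,\Psi^p)$, and they work for all unramified $\theta_1,\theta_2$; by averaging we make $\Psi^p$ invariant under scalar units. In case B they are triples $(W^p,\Phi^p,W'^p)$, which exist because $\Pi$ or $\sigma$ is unramified at each prime. They also work for unramified twists of $\sigma_q$, since such a twist only shifts $s$.

We suppress the finite sum over these data from the notation. Choose $N$ so that they all have level $N$, and put $W=W^pW^0$. In case B, let $f\in\sigma$ be the holomorphic form determined by $W'^p$ and by the vector at $p$ with Kirillov function $\one_{\Zp^\times}$. Define $F_{a,\chi}\in\cN$ by
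\[ F_{a,\chi}=\widehat\chi(\det h)^{-1}\cdot\begin{cases}
\Eis_{d-a,0}(\Phi^p\Phi_{\chi^{-1},\rho})\boxtimes\frac12\Eis_{0,a}(\Psi^p\Phi_{1,\chi/\rho})&\text{in case A},\\[0.5ex]
\Eis_{d'-a,a}(\Phi^p\Phi_{\chi^{-1},\chi})\boxtimes f&\text{in case B}.
\end{cases} \]
By \eqref{eq:borel}, these forms are fixed by $B_\Delta$.

\emph{The periods.} Attach the character $\widehat\chi^{-1}$ to the second factor. In case B that factor then lies in $\sigma'=\sigma\otimes\widehat\chi^{-1}$, and we put $\rho=\chi$. In case A, \eqref{eq:eiswhit} shows that its local Whittaker functions are the $W^\Psi$ attached to
\[ \sigma'=\widehat\chi^{-1}|\cdot|^{a/2}\boxplus\widehat\rho^{\,-1}|\cdot|^{-a/2}. \]
Here the parity condition makes $u$ and $-u$ contribute equally, which accounts for the factor $\frac12$. In both cases $W'_p(\diag(x,1))=\chi(x)\one_{\Zp^\times}(x)$.

The first factor has $s=\frac{1-d+a}{2}$ in case A and $s=\frac{1-d'}{2}+a$ in case B. The sign $\chi\rho(-1)$ is $(-1)^{a+1}$ in case A and 1 in case B. So \eqref{eq:unfold} and Propositions~\ref{prop:tame}--\ref{prop:infty} give
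\begin{equation}\label{eq:interp}
\big(p^{(r_1+4)m}\,\cP(g_mW,F_{a,\chi})\big)^\sharp=c_p\,I(a,\chi)\qquad\text{for all large $m$}.
\end{equation}

\emph{The congruences.} The functions $x^a\chi(x)$ are linearly independent. So for $\phi$ in their span we may define $F_\phi$ and $I(\phi)$ by linearity. Apply \eqref{eq:borel} and \eqref{eq:qexp} to the series in the definition of $\|F_{a,\chi}\|^\flat$, with summation variables $(u_j,v_j)$ in the $j$-th factor. Using $a_1d_1=a_2d_2$, we see that each term depends on $(a,\chi)$ only through a factor $x^a\chi(x)$, where $x\in\Zp^\times$ is
\[ \frac{a_2v_2}{a_1u_1}\ \text{ in case A},\qquad \frac{v_1}{u_1}\ \text{ in case B}. \]
The remaining factors are $p$-adic units, values of finitely many Schwartz functions, and Fourier coefficients of $f$. These are bounded. Hence $\|F_\phi\|^\flat\le C_2\sup|\phi|_p$, with $C_2$ independent of $\phi$.

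Since $\lambda$ is a unit, Theorem~\ref{thm:bound} and \eqref{eq:interp} give $|I(\phi)|_p\le C_3\max(\sup|\phi|_p,\ p^{-m/3}\|F_\phi\|)$ for all large $m$, with $C_3$ independent of $\phi$ and $m$. Letting $m\to\infty$, we get $|I(\phi)|_p\le C_3\sup|\phi|_p$. The functions $\phi$ are dense in the continuous functions on $\Zp^\times$ (in case A, in those of parity opposite to $\rho$). So $I$ extends to a bounded measure.
\end{proof}

\subsection{Periods and algebraicity}\label{sect:periods}

Let $\vartheta\in\Aut(\CC/E)$, with cyclotomic character $\kappa\in\Zhat^\times$. For $W\in\cW(\Pif)$, a Schwartz function $\Phi$ on $\Af^2$, and a holomorphic modular form $f$ on $G$ or $H$, put
\begin{gather*}
W^\vartheta(g)=\vartheta W(t_\kappa^{-1}g),\quad t_\kappa=\diag(\kappa^4,\kappa^3,\kappa^2,\kappa);\qquad \Phi^\vartheta(x)=\vartheta\Phi(\kappa^{-1}x);\\
f^\vartheta(\tau,g)=\vartheta f(\tau,\diag(\kappa,\kappa,1,1)^{-1}g).
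\end{gather*}
In the last formula $\vartheta$ acts on Fourier coefficients; for forms and Whittaker functions on $\GL_2$ we use $\diag(\kappa,1)$. An object of odd total weight is multiplied by $|\nu|^{1/2}$ before $\vartheta$ is applied, and divided by it afterwards; here $W$ has weight $d$. The first formula is an $E$-structure on $\cW(\Pif)$. By the $q$-expansion principle, the last defines compatible rational structures on the Shimura varieties for $G$ and $H$ and on their automorphic sheaves.

Let $\cE_0$ be defined like $\cE$, with $U$ replaced by $\Sym^{r_1+r_2+2}M'\otimes(\det M')^{-r_2}$. The construction of Proposition~\ref{prop:class} gives classes $\eta_W\in H^2(X_\CC,\cE_0)$, which compute $\cP(W,F)$ in the same way when $F$ is holomorphic.

We use the standard fact that the $G(\Af)$-maps from $\cW(\Pif)$ to $\varinjlim_KH^2(X_\CC,\cE_0)$, the limit being over all levels, form a line spanned by $W\mapsto\eta_W$; compare \cite{HK92}. Indeed, by Su's theorem \cite{Su18} the Serre dual of the target is the $\bar\partial$-cohomology, in degree 1, of the space of automorphic forms. As $\Pi$ is not CAP, only cusp forms contribute to its $\Pif^\vee$-part. By Arthur's classification \cite{GT19}, these occur with multiplicity one and have archimedean component in the packet of $\Pi_\infty$. Only the generic member of that packet contributes in degree 1, and it contributes a line \cite[\S3]{Har90}.

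Comparing the two $E$-structures, we obtain the \emph{Whittaker period} $\Omega^W_\Pi\in\CC^\times$. It is determined modulo $E^\times$ by the condition that $W\mapsto\eta_W/\Omega_\Pi^W$ commutes with every $\vartheta$. Thus
\begin{equation}\label{eq:equiv}
\vartheta\big(\cP(W,F)/\Omega^W_\Pi\big)=\cP(W^\vartheta,F^\vartheta)/\Omega^W_\Pi\qquad\text{for holomorphic $F$}.
\end{equation}

\begin{proposition}\label{prop:alg}
Let $\sigma'$ and $s$ be as in the proof of Proposition~\ref{prop:measure}, with $a=0$, and let $\omega_{\sigma'}$ be the central character of $\sigma'$. Then
\[ \vartheta\Big(\omega_{\sigma'}(\kappa)^{-2}\,\Lambda(\Pi\otimes\sigma',s)/\Omega^W_\Pi\Big)=\Lambda(\Pi\otimes\sigma'^{\,\vartheta},s)/\Omega^W_\Pi. \]
\end{proposition}

\begin{proof}
The form $F=F_{0,\chi}$ is holomorphic, and $s=1-\frac k2$. By \eqref{eq:unfold} and Proposition~\ref{prop:infty}, we have $\cP(W,F)=\Lambda(\Pi\otimes\sigma',s)\,Z^*(W,\Phi,W')$, where $Z^*$ is the product over finite places of the zeta integrals divided by the $L$-factors. By Proposition~\ref{prop:atp} and Lemma~\ref{lem:R}, we can choose the data so that $Z^*\ne0$.

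Formula \eqref{eq:qexp} gives $\Eis_{k-1,0}(\Phi)^\vartheta=\Eis_{k-1,0}(\Phi^\vartheta)$. So $\cP(W^\vartheta,F^\vartheta)=\Lambda(\Pi\otimes\sigma'^{\,\vartheta},s)\,Z^*(W^\vartheta,\Phi^\vartheta,W'^\vartheta)$. Now substitute $t_\kappa^{-1}h$ for $h$ in the local integrals, and apply $\vartheta$ to the coefficients of the resulting power series. No square roots intervene, because $d+k+\ell$ is even. The $L$-factors are carried to one another, since by Proposition~\ref{prop:tame} they are the normalised generators of the spans of the integrals. We obtain
\[ \vartheta\big(\omega_{\sigma'}(\kappa)^2Z^*(W,\Phi,W')\big)=Z^*(W^\vartheta,\Phi^\vartheta,W'^\vartheta). \]
Dividing \eqref{eq:equiv} by this identity gives the result.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

For Theorem~\ref{thm:B}, let $\mu_{\Pi\times\sigma}$ be the measure of case B divided by $\Omega^W_\Pi$.

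For Theorem~\ref{thm:A}, put $Q(\chi)=G(\chi)^2\Lambda(\Pi\otimes\chi^{-1},\frac{1-d}{2})$. There are an even $\rho_+$ and an odd $\rho_-$ with $Q(\rho_\pm)\ne0$. For $d=0$ this is the hypothesis. For $d\ge1$, recall that $\Pi$ has a strong lift to $\GL_4$, which is cuspidal or a sum of two unitary cuspidal representations of $\GL_2$ \cite[Theorem 12.1]{GaT11}. So any characters will do, by the functional equation and the non-vanishing of cuspidal $L$-functions on $\operatorname{Re}s\ge1$ \cite{JS76}.

We have $\vartheta G(\chi)=\chi^\vartheta(\kappa)^{-1}G(\chi^\vartheta)$. So by Proposition~\ref{prop:alg}, $Q(\chi)Q(\rho)/\Omega^W_\Pi$ is $\Aut(\CC/E)$-equivariant in pairs of opposite parity. By Fourier inversion there are $n$ and $b\in\Zp^\times$ such that
\[ \Omega_\Pi^+\coloneqq\sum_{\chi\bmod p^n\text{ even}}\chi(b)Q(\chi)\ne0. \]
Put $\Omega_\Pi^-=\Omega^W_\Pi/\Omega^+_\Pi$. For odd $\rho$, the number $Q(\rho)/\Omega_\Pi^-=\sum_\chi\chi(b)Q(\chi)Q(\rho)/\Omega^W_\Pi$ is equivariant. For even $\chi$, so is $Q(\chi)/\Omega^+_\Pi$, since it is the quotient of $Q(\chi)Q(\rho_-)/\Omega^W_\Pi$ by $Q(\rho_-)/\Omega^-_\Pi$. This property determines $\Omega^\pm_\Pi$ modulo $E^\times$, because $Q(\rho_\pm)\ne0$. Let $\mu_\rho$ be the measure of case A, and set
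\[ \mu_\Pi=-\sum_\pm\frac{\mu_{\rho_\mp}}{\Omega^\pm_\Pi\,R_p(\Pi,0,\rho_\mp)\,\Lambda(\Pi\otimes\rho_\mp^{-1},\frac{1-d}{2})}. \]

By Proposition~\ref{prop:measure}, both measures satisfy their interpolation formulae, provided that the right-hand sides are read through our isomorphism $\CC\cong\CC_p$. It remains to remove this proviso.

By Proposition~\ref{prop:alg}, the right-hand sides with $a=0$ are equivariant in $\chi$ under $\Aut(\CC/E_1)$, for a suitable number field $E_1$. Hence the measure of each compact open set lies in $E_1$ and does not depend on the isomorphism. So the measures themselves do not depend on it, and they take values in a finite extension of $\Qp$. For any $a$, the right-hand side is therefore a complex number whose image is the same under every isomorphism $\CC\cong\CC_p$ extending the embedding of $\Qbar$. Such a number is fixed by $\Aut(\CC/\Qbar)$, so it is algebraic. With Lemma~\ref{lem:R}, this proves both theorems.\qed

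\begin{thebibliography}{JPSS83}

\bibitem[AS06]{AS06} M.~Asgari and F.~Shahidi, \emph{Generic transfer from $\GSp(4)$ to $\GL(4)$}, Compos. Math. \textbf{142} (2006).

\bibitem[CS80]{CS80} W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups II: the Whittaker function}, Compos. Math. \textbf{41} (1980).

\bibitem[Che21]{Che21} S.-Y.~Chen, \emph{On Deligne's conjecture for symmetric sixth $L$-functions of Hilbert modular forms}, arXiv:2110.06261.

\bibitem[DJR20]{DJR20} M.~Dimitrov, F.~Januszewski and A.~Raghuram, \emph{$L$-functions of $\GL_{2n}$: $p$-adic properties and non-vanishing of twists}, Compos. Math. \textbf{156} (2020).

\bibitem[FP23]{FP23} N.~Fakhruddin and V.~Pilloni, \emph{Hecke operators and the coherent cohomology of Shimura varieties}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem[FC90]{FC90} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

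\bibitem[GaT11]{GaT11} W.~T.~Gan and S.~Takeda, \emph{The local Langlands conjecture for $\GSp(4)$}, Ann. of Math. \textbf{173} (2011).

\bibitem[GT19]{GT19} T.~Gee and O.~Ta\"ibi, \emph{Arthur's multiplicity formula for $\GSp_4$ and restriction to $\Sp_4$}, J. \'Ec. polytech. Math. \textbf{6} (2019).

\bibitem[GR24]{GR24} A.~Graham and R.~Rockwood, \emph{Nearly higher Coleman theory and $p$-adic $L$-functions for $\GSp(4)\times\GL(2)$ and $\GSp(4)\times\GL(2)\times\GL(2)$}, arXiv:2411.04559.

\bibitem[Har90]{Har90} M.~Harris, \emph{Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes}, J. Differential Geom. \textbf{32} (1990).

\bibitem[Har04]{Har04} M.~Harris, \emph{Occult period invariants and critical values of the degree four $L$-function of $\GSp(4)$}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.

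\bibitem[HK92]{HK92} M.~Harris and S.~Kudla, \emph{Arithmetic automorphic forms for the nonholomorphic discrete series of $\GSp(2)$}, Duke Math. J. \textbf{66} (1992).

\bibitem[Hart66]{Hart66} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Hid85]{Hid85} H.~Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms I}, Invent. Math. \textbf{79} (1985).

\bibitem[JPSS83]{JPSS83} H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983).

\bibitem[JS76]{JS76} H.~Jacquet and J.~Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. \textbf{38} (1976).

\bibitem[JS81]{JS81} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981).

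\bibitem[Kat76]{Kat76} N.~Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976).

\bibitem[Kna86]{Kna86} A.~Knapp, \emph{Representation theory of semisimple groups}, Princeton Univ. Press, 1986.

\bibitem[Laf11]{Laf11} V.~Lafforgue, \emph{Estim\'ees pour les valuations $p$-adiques des valeurs propres des op\'erateurs de Hecke}, Bull. Soc. Math. France \textbf{139} (2011).

\bibitem[LS14]{LS14} K.-W.~Lan and B.~Stroh, \emph{Relative cohomology of cuspidal forms on PEL-type Shimura varieties}, Algebra Number Theory \textbf{8} (2014).

\bibitem[LO98]{LO98} K.-Z.~Li and F.~Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[Liu19]{Liu19} Z.~Liu, \emph{Nearly overconvergent Siegel modular forms}, Ann. Inst. Fourier \textbf{69} (2019).

\bibitem[Liu23]{Liu23} Z.~Liu, \emph{$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$}, arXiv:2308.08533.

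\bibitem[Loe24]{Loe24} D.~Loeffler, \emph{On local zeta-integrals for $\GSp(4)$ and $\GSp(4)\times\GL(2)$}, New York J. Math. \textbf{30} (2024).

\bibitem[LPSZ]{LPSZ} D.~Loeffler, V.~Pilloni, C.~Skinner and S.~L.~Zerbes, \emph{Higher Hida theory and $p$-adic $L$-functions for $\GSp_4$}, Duke Math. J. \textbf{170} (2021); arXiv:1905.08779.

\bibitem[LR23]{LR23} D.~Loeffler and \'O.~Rivero, \emph{On $p$-adic $L$-functions for $\GSp_4\times\GL_2$}, arXiv:2305.07707.

\bibitem[Mor04]{Mor04} T.~Moriyama, \emph{Entireness of the spinor $L$-functions for certain generic cusp forms on $\GSp(2)$}, Amer. J. Math. \textbf{126} (2004).

\bibitem[Nov79]{Nov79} M.~Novodvorsky, \emph{Automorphic $L$-functions for symplectic group $\GSp(4)$}, Proc. Sympos. Pure Math. \textbf{33}, part 2, Amer. Math. Soc., 1979.

\bibitem[Pan91]{Pan91} A.~Panchishkin, \emph{Non-Archimedean $L$-functions of Siegel and Hilbert modular forms}, Lecture Notes in Math. 1471, Springer, 1991.

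\bibitem[RW20]{RW20} M.~R\"osner and R.~Weissauer, \emph{Spinor Euler factors for $\GSp(4)$ in the subregular case}, J. Number Theory \textbf{209} (2020).

\bibitem[RW25]{RW25} M.~R\"osner and R.~Weissauer, \emph{Regular poles for spinor $L$-series attached to split Bessel models of $\GSp(4)$}, Pacific J. Math. \textbf{337} (2025).

\bibitem[Sou84]{Sou84} D.~Soudry, \emph{The $L$ and $\gamma$ factors for generic representations of $\GSp(4,k)\times\GL(2,k)$ over a local non-Archimedean field $k$}, Duke Math. J. \textbf{51} (1984).

\bibitem[Su18]{Su18} J.~Su, \emph{Coherent cohomology of Shimura varieties and automorphic forms}, arXiv:1810.12056.

\bibitem[TB00]{TB00} R.~Takloo-Bighash, \emph{$L$-functions for the $p$-adic group $\GSp(4)$}, Amer. J. Math. \textbf{122} (2000).

\end{thebibliography}

\end{document}
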